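\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wa}{\mathbf a}
\newcommand{\wb}{\mathbf b}
\newcommand{\wc}{\mathbf c}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Ducks on the torus: no upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of canard cycles of a generic slow-fast system on the
two-torus need not stay bounded as the time-scaling parameter tends to zero.
In a certain open set of systems, a topologically generic system has, for every
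$N$, at least $N$ attracting canard cycles for arbitrarily small values of this
parameter. This holds even inside finite-parameter families. The same
mechanism gives an open set of finite-parameter families of vector fields on the
torus, with compact base and hyperbolic singular points, in each of which the
number of limit cycles is unbounded. Thus the analogue of the Hilbert--Arnold
conjecture for the torus fails robustly.
\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{eq-main}
\begin{cases}
\dot x=f(x,y,\eps)\\
\dot y=\eps g(x,y,\eps)
\end{cases}
\quad (x,y)\in\bbT^2=\bbR^2/2\pi\mathbb Z^2,\quad \eps\in[0,1],
\end{equation}
be a slow-fast system with slow curve $M=\{f(x,y,0)=0\}$. A limit cycle is a
\emph{canard}, or a \emph{duck}, if it follows the unstable part of $M$ over a
distance that does not shrink with $\eps$.

J.~Guckenheimer and Yu.~S.~Ilyashenko \cite{GI} found that attracting canard
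cycles occur on the torus with no parameter other than $\eps$. I.~V.~Schurov
\cite{S1} proved that this is generic when $M$ is convex. He then showed
\cite{S2} that for a generic system with connected contractible $M$, the cycles
that close after one turn along the $y$-axis are no more numerous than the folds
of $M$. For each odd $l$, I.~V.~Schurov and N.~Solodovnikov \cite{SS}
constructed an open set of systems with $l$ canard cycles making two turns, and
they conjectured that their arguments extend to disconnected slow curves. Their
open set depends on $l$. It thus remained possible that every generic system has
a bound of its own, valid for all small $\eps$.

Such a bound is suggested by the Hilbert--Arnold conjecture: in a generic
finite-parameter family of vector fields on the sphere, with compact base, the
number of limit cycles is uniformly bounded. The bound has to depend on the
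family \cite{KS}. For families with elementary singular points the conjecture
was proved by Yu.~S.~Ilyashenko and S.~Yakovenko \cite{IY}; see also \cite{Ka}.
A proof for an open dense set of all families has recently been announced by
A.~Gulkanov \cite{Gu}, on the basis of \cite{O}.

We show that on the torus there is no such bound, either for generic slow-fast
systems or for generic families of vector fields. In both cases the Poincar\'e
map is reduced to a composition of translated power functions. For planar
canards this reduction is due to F.~Dumortier and R.~Roussarie \cite{DR}.
Compositions of growing length were used in \cite{LQS} to estimate the Hilbert
numbers from below. Here the length is fixed, and the additional freedom comes
from the combinatorics of long periodic orbits.

Section~\ref{sec-main} states the results and derives the Main Theorem from
three lemmas. Two of them describe the slow-fast dynamics and are proved in
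Section~\ref{sec-dyn}. The third, which is the core of the paper, is proved in
Section~\ref{sec-osc}. Section~\ref{sec-graph} treats families of vector fields.

\section{Disconnected slow curves and the Poincar\'e map}\label{sec-main}

\subsection{Preliminary statement of the results}

All systems and families are $C^\infty$-smooth, and their spaces carry the
$C^\infty$ topology. A set is \emph{residual} if it contains a countable
intersection of open dense sets.

\begin{theorem}\label{thm-prelim}
There are a non-empty open set $\mathcal U$ of systems \eqref{eq-main} and a
residual subset of $\mathcal U$ with the following property. For each system of
this subset and each $N$, there is a sequence of intervals of values of $\eps$,
accumulating at zero, on which the system has at least $N$ hyperbolic attracting
canard cycles.
\end{theorem}

Theorem~\ref{thm-main} below is more precise: the number of turns made by the
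cycles depends only on $N$, and genericity may be understood inside a
finite-parameter family. Our second result has no exceptional set.

\begin{theorem}\label{thm-HA}
There is a non-empty open set of families of vector fields on $\bbT^2$ with base
$[-1,1]^{32}$ such that, in every family of this set, all singular points are
hyperbolic and the number of hyperbolic limit cycles is unbounded.
\end{theorem}

\subsection{Full statement of the main result}

Put $k=180$; no attempt is made to minimize this number. We require the
following.

\begin{enumerate}
\item $g>0$. After dividing the system by $g$ we assume that $g=1$.
\item $M$ consists of $k$ contractible ovals $M_1,\dots,M_k$, and $f(x,y,0)>0$
outside them. Their projections $[\alpha_j,\beta_j]$ to the $y$-circle are
disjoint and are numbered cyclically. Each oval has exactly two folds, at which
$f''_{xx}\ne0$ and $f'_y\ne0$. At its other points $f'_x\ne0$.
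\end{enumerate}

Over $y\in(\alpha_j,\beta_j)$ the fast equation has one unstable and one stable
equilibrium. Let $\lambda_j^+(y)$ and $-\lambda_j^-(y)$ be their eigenvalues, and
put
\begin{gather*}
\Phi_j^+(y)=\int_{\alpha_j}^y\lambda_j^+(s)\,ds,\qquad
\Phi_j^-(y)=\int_y^{\beta_j}\lambda_j^-(s)\,ds,\\
\nu_j(y)=\frac{\lambda_j^-(y)}{\lambda_j^+(y)},\qquad
\sigma_j(y)=\frac{\lambda_j^-(y)}2\ \mathrm{p.v.}\!\oint\frac{dx}{f(x,y,0)}.
\end{gather*}
Let $\sigma_*$ be the absolute constant of Lemma~\ref{lem-osc} below.

\begin{enumerate}\setcounter{enumi}{2}
\item For even $j$, the numbers $\Phi_j^+(\beta_j)$ and $\Phi_j^-(\alpha_j)$ lie
in $(1,3)$. For odd $j$, we have $3<\Phi_j^\pm<4$ on a segment
$Y_j\subset(\alpha_j,\beta_j)$.
\item For odd $j$, the segment $Y_j$ contains segments $Y_j'$ and $Y_j''$ with
these properties. On $Y_j'$ we have $|\sigma_j|<1$, while $\nu_j<1/4$ at one end
and $\nu_j>4$ at the other. On $Y_j''$ we have $|\nu_j-1|<1/10$, while
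$\sigma_j<-\sigma_*-3$ at one end and $\sigma_j>\sigma_*+3$ at the other.
\end{enumerate}

\begin{remark}
These conditions are open. To satisfy them, start from $f=c(y)-\cos x$, where
$c>0$ and $c-1$ has exactly $2k$ zeros, all simple. Condition 2 holds, and it
survives multiplication of $f$ by a positive function. The values of this factor
on the two branches of an odd oval prescribe $\nu_j$ on $Y_j$. By making the
factor small inside one of the two arcs between the branches, we move $\sigma_j$
by any amount in either direction. This gives condition 4. A further factor
depending only on $y$ does not change $\nu_j$ or $\sigma_j$. Taking it small on
the segments $Y_j$ and adjusting it elsewhere gives condition 3.
\end{remark}

Take an open vertical interval $J^+$ that lies between $\alpha_1$ and $Y_1$,
crosses the unstable branch of $M_1$, and stays away from the stable branch. Fix
$J^+$ and all the segments above. Let $\mathcal U$ be the open set of systems
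that meet all our requirements with these data. Following \cite{S1}, we say that
a cycle is a \emph{canard} if it meets $J^+$.

Between two ovals the trajectories rotate in the $x$-direction. The amount of
rotation is measured by
\[
\Theta_j=\int_{\beta_j}^{\alpha_{j+1}}\omega(y)\,dy,\qquad
\omega(y)=2\pi\Big(\oint\frac{dx}{f(x,y,0)}\Big)^{-1}.
\]

\begin{definition}
A family of systems in $\mathcal U$, with parameter $\mu$ in an open subset of a
Euclidean space, is \emph{regular} if
$\mu\mapsto\Theta=(\Theta_1,\dots,\Theta_k)$ is a $C^1$ submersion.
\end{definition}

\begin{theorem}[Main result]\label{thm-main}
There are integers $q_N$, $N\ge1$, such that the following holds for every
regular family.
\begin{enumerate}
\item Fix $N$ and a non-empty open set of parameters. For every sufficiently
small $\eps>0$ this set contains a value of $\mu$ for which the system has $N$
hyperbolic attracting canard cycles, each making $q_N$ turns along the $y$-axis.
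\item For each $\mu$ in a residual set and each $N$, the system has $N$ such
cycles for all $\eps$ in a sequence of intervals accumulating at zero.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-reg}
Every system of $\mathcal U$ belongs to a regular family, namely $(1+b(y))f$,
where $b$ is a small trigonometric polynomial of degree at most $k/2$. Indeed,
$\Theta_j$ then changes by $\int_{\beta_j}^{\alpha_{j+1}}b\,\omega\,dy$. The signs
of $b$ on these $k$ segments can be prescribed arbitrarily, so no non-trivial
linear combination of the integrals vanishes for all $b$.

Since $\mathcal U$ contains trigonometric polynomials, it follows that there is a
single trigonometric polynomial $f(x,y)$ for which the number of limit cycles of
$\dot x=f(x,y)$, $\dot y=\eps$ is unbounded as $\eps\to0$.
\end{remark}

The proof imposes conditions of Liouville type on $\Theta$. We do not claim that
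the residual set in assertion 2 has positive measure.

\subsection{Poincar\'e map}\label{ssec-poincare}

Let $\mu$ range over a small compact neighborhood of some parameter value. For
even $j$, let $Y_j$ be any segment in $(\alpha_j,\beta_j)$. Fix cross-sections
$\Gamma_j=\{y=\gamma_j\}$ with $\beta_j<\gamma_j<\alpha_{j+1}$.

The phase curves are graphs of solutions of $\eps\,dx/dy=f$. Let $x_j^+(y)$ be
the solution through the unstable branch of $M_j$ over the right end of $Y_j$.
Let $x_j^-(y)$ be the solution through the stable branch over the left end of
$Y_j$. We lift their initial points, and hence the solutions, to $\bbR$
continuously in $\mu$. Put
\begin{gather*}
\Lambda_j^+(y)=\exp\frac1\eps\int_{\gamma_{j-1}}^y f'_x(x_j^+(s),s,\eps)\,ds,\qquad
\Lambda_j^-(y)=\exp\frac1\eps\int_y^{\gamma_j} f'_x(x_j^-(s),s,\eps)\,ds,\\
D_j=x_j^-(\gamma_j)-x_{j+1}^+(\gamma_j).
\end{gather*}

\begin{lemma}[Phase Lemma]\label{lem-phase}
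As $\eps\to0$, uniformly in $\mu$ and $y\in Y_j$,
\[
\eps\ln\Lambda_j^\pm(y)\to\pm\Phi_j^\pm(y),\qquad \eps D_j\to\Theta_j.
\]
\end{lemma}

Choose \emph{release levels} $y_j\in Y_j$ and write
$\Lambda_j^\pm=\Lambda_j^\pm(y_j)$. We introduce magnified local coordinates
$\xi_j$ on $\Gamma_{j-1}$ and $\zeta_j$ on $\Gamma_j$ by
\[
x=x_j^+(\gamma_{j-1})+\xi_j/\Lambda_j^+,\qquad
x=x_j^-(\gamma_j)+\Lambda_j^-\zeta_j\pmod{2\pi}.
\]
The values $\zeta_j$ and $\xi_{j+1}$ describe the same point of $\Gamma_j$ if, for
some integer $m_j$,
\begin{equation}\label{eq-glue}
\xi_{j+1}=\Lambda_{j+1}^+\big(D_j-2\pi m_j+\Lambda_j^-\zeta_j\big).
\end{equation}
Denote by $P_j:\xi_j\mapsto\zeta_j$ the Poincar\'e map from $\Gamma_{j-1}$ to
$\Gamma_j$. For $\nu>0$ and $\sigma\in\bbR$ define the \emph{release map}
\[
R_{\nu,\sigma}(\xi)=-(\sgn\xi)\,e^{\sigma\sgn\xi}\,|\xi|^{-\nu}.
\]
It is an orientation-preserving homeomorphism of the circle $\bbR\cup\{\infty\}$
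that exchanges $0$ and $\infty$.

\begin{lemma}[Passage Lemma]\label{lem-pass}
As $\eps\to0$, the map $P_j$ converges in $C^1$ on compact subsets of
$\bbR\setminus\{0\}$, uniformly in $\mu$ and $y_j$, to
\[
P_j^0=C_j\,R_{\nu_j(y_j),\,\sigma_j(y_j)}.
\]
Here $C_j>0$ depends continuously on $\mu$ and $y_j$.
\end{lemma}

\begin{lemma}[Oscillation Lemma]\label{lem-osc}
There is a constant $\sigma_*$ with the following property. For each $N$ one can
find increasing affine maps $A_i$ and release maps $R_i$, with parameters
$\nu\in[1/2,2]$ and $|\sigma|\le\sigma_*$, such that
\begin{equation}\label{eq-word}
F=A_{30}\circ R_{30}\circ\dots\circ A_1\circ R_1
\end{equation}
has $N$ hyperbolic attracting periodic orbits of the same minimal period $q_N$.
Along these orbits no $R_i$ is applied at $0$ or $\infty$.
\end{lemma}

\subsection{Existence of many canard cycles}

\subsubsection{Heuristic ideas}

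A trajectory with $\xi_j$ of order one leaves the unstable branch of $M_j$ near
the level $y_j$. The oval then acts as a release map, whose parameters we choose
by choosing $y_j$. However, the magnifications at the exit from one oval and at
the entrance to the next differ by an exponential factor.

The even ovals remove this mismatch. We send a very thin bundle of trajectories
through such an oval, so that it acts as an affine map. The level at which the
bundle is released determines the slope. Thus the odd ovals supply the maps $R_i$
in \eqref{eq-word}, and the even ones supply the maps $A_i$. It remains to
position the bundle on the $k$ cross-sections. This takes only a small change of
$\mu$, because $D_j$ varies like $\Theta_j/\eps$.

\subsubsection{Choice of the parameters}

We use the Poincar\'e--Miranda theorem: a continuous map from a box in $\bbR^r$
to $\bbR^r$ has a zero if, for each $i$, its $i$-th component has opposite signs
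on the two faces orthogonal to the $i$-th axis.

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-prelim}]
Fix $N$, a parameter value $\mu_0$, and the map $F$ given by
Lemma~\ref{lem-osc}.

\emph{Odd ovals.} A direct computation gives
\[
R_{\nu'',\sigma''}\circ R_{\nu',\sigma'}\circ R_{\nu,\sigma}
=R_{\nu\nu'\nu'',\ \sigma''+\nu''\sigma'+\nu''\nu'\sigma}.
\]
Let $\mu=\mu_0$, and apply this formula to the ovals numbered $6i-5$, $6i-3$,
$6i-1$. Fix $y_{6i-3}\in Y''_{6i-3}$. By condition 4 and the Poincar\'e--Miranda
theorem, there is a point $(y_{6i-5},y_{6i-1})\in Y'_{6i-5}\times Y''_{6i-1}$ for
which the composition equals $R_i$. We fix these levels. Absorbing the constants
$C_j$ into the affine maps, we obtain, for $\mu=\mu_0$,
\begin{equation}\label{eq-F}
F=B_k\circ P^0_{k-1}\circ\dots\circ B_4\circ P_3^0\circ B_2\circ P_1^0,
\qquad B_j(\zeta)=a_j\zeta+b_j,\quad a_j>0.
\end{equation}
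Along the $N$ periodic orbits, no $P_j^0$ is applied at $0$ or $\infty$.

\emph{Even ovals.} For even $j$ consider the function
\[
h_j(y)=\Phi_{j+1}^+(y_{j+1})-\Phi_j^-(y)+\Phi_j^+(y)-\Phi_{j-1}^-(y_{j-1}).
\]
By condition 3, $h_j(\alpha_j)<0<h_j(\beta_j)$. Choose $Y_j$ so that $h_j$ has
opposite signs at its ends, for all $\mu$ near $\mu_0$.

By regularity, there is a $k$-dimensional disk of parameters through $\mu_0$ on
which $\Theta$ is a coordinate. On this disk take the cube
$|\Theta_j-\Theta_j(\mu_0)|\le\rho$, $j=1,\dots,k$, with $\rho$ small. Let $m_j$
be an integer nearest to $\Theta_j(\mu_0)/(2\pi\eps)$. For each even $j$ impose
three equations:
\begin{gather}
D_{j-1}-2\pi m_{j-1}=1/\Lambda_j^+,\label{eq-a}\\
D_j-2\pi m_j=b_j/\Lambda_{j+1}^+-\Lambda_j^-P_j(1),\label{eq-b}\\
\Lambda_{j+1}^+\Lambda_j^-\,P_j'(1)\,\Lambda_j^+\Lambda_{j-1}^-=a_j.\label{eq-c}
\end{gather}
The $3k/2$ unknowns are the point of the cube and the levels $y_j\in Y_j$ with $j$
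even. Multiply \eqref{eq-a}, \eqref{eq-b} and the logarithm of \eqref{eq-c} by
$\eps$. By Lemmas~\ref{lem-phase} and~\ref{lem-pass}, the differences between the
two sides then converge uniformly to
\[
\Theta_{j-1}-\Theta_{j-1}(\mu_0),\qquad \Theta_j-\Theta_j(\mu_0),\qquad h_j(y_j).
\]
Hence the Poincar\'e--Miranda theorem gives a solution for every small $\eps$.

\emph{The cycles.} Take such a solution and an even $j$. By condition 3,
$\Phi_j^+(y_j)<3<\Phi_{j-1}^-(y_{j-1})$, so
$\kappa=\Lambda_j^+\Lambda_{j-1}^-$ tends to zero with $\eps$. Equations
\eqref{eq-glue} and \eqref{eq-a}--\eqref{eq-c} give
\[
\xi_j=1+\kappa\zeta_{j-1},\qquad
\xi_{j+1}=b_j+a_j\,\frac{P_j(1+\kappa\zeta_{j-1})-P_j(1)}{\kappa P_j'(1)}.
\]
By Lemma~\ref{lem-pass}, the map $\zeta_{j-1}\mapsto\xi_{j+1}$ converges to $B_j$
in $C^1$ on compact sets. Now compare with \eqref{eq-F}. If $\rho$, and then
$\eps$, are small enough, the Poincar\'e map of $\Gamma_0$ to itself, written in
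the coordinate $\xi_1$, is arbitrarily $C^1$-close to $F$ near the $N$ periodic
orbits. These orbits are hyperbolic, so they persist. They give $N$ distinct
attracting cycles, each making $q_N$ turns. The values of $\xi_1$ on them are
bounded, so the cycles meet $J^+$ by Remark~\ref{rem-canard} below. This proves
assertion 1.

\emph{Genericity.} Let $\mathcal W_{N,l}$ be the set of $\mu$ for which there are
$N$ such cycles for some $\eps<1/l$. It is open by hyperbolicity and dense by
assertion 1. Hyperbolic cycles also persist under small changes of $\eps$. So
assertion 2 holds on $\bigcap_{N,l}\mathcal W_{N,l}$. The analogous subsets of
$\mathcal U$ are open, and they are dense by Remark~\ref{rem-reg}. This proves
Theorem~\ref{thm-prelim}.
\end{proof}

\section{Dynamics near the ovals and between them}\label{sec-dyn}

All estimates in this section are uniform in $\mu$ and in the release level.

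\subsection{Rotation: proof of Lemma~\ref{lem-phase}}

Fix a small $\delta>0$. Over $[\beta_j+\delta,\alpha_{j+1}-\delta]$ the function
$f$ is bounded away from zero. Along any solution,
\[
\frac{f'_x}{\eps}=\frac d{dy}\ln f-\frac{f'_y}f,
\]
so $\int f'_x\,dy=O(\eps)$ over any part of this segment. Further, the angle
\[
\theta=2\pi\int_0^x\frac{ds}{f(s,y,\eps)}\Big/\oint\frac{ds}{f(s,y,\eps)}
\]
satisfies $|\theta-x|\le2\pi$, and $d\theta/dy=\omega(y)/\eps+O(1)$ along solutions.

Over the $\delta$-neighborhood of $\alpha_j$ or $\beta_j$, both $\int f'_x\,dy$
and the increment of $\eps x$ are $O(\delta)$, uniformly in $\eps$.

Finally, $x_j^-$ converges uniformly to the stable branch between its initial
point and $\beta_j-\delta$, because for small $\eps$ it cannot leave a thin strip
around that branch. In reverse time, $x_j^+$ converges in the same way to the
unstable branch as far as $\alpha_j+\delta$.

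Adding these contributions and letting first $\eps\to0$ and then $\delta\to0$
proves the lemma. The same argument shows that
\begin{equation}\label{eq-ext}
\eps\ln\Lambda_j^+(s)\to\Phi_j^+(s)\quad\text{uniformly on }[\gamma_{j-1},y_j],
\end{equation}
where $\Phi_j^+(s)=0$ for $s\le\alpha_j$.\qed

\subsection{Release: proof of Lemma~\ref{lem-pass}}

We omit the index $j$ and write $y$ for the release level. Let $\varphi^+$ and
$\varphi^-$ be the linearizing parametrizations of the frozen equation
$\dot x=f(x,y,0)$. Thus $\varphi^\pm$ conjugates $\dot\xi=\pm\lambda^\pm\xi$ to
this equation, $(\varphi^\pm)'(0)=1$, and $\varphi^\pm$ maps $\bbR$
diffeomorphically onto the circle with the other equilibrium removed.

Let $x(s)$ be the solution with coordinate $\xi$ on $\Gamma_{j-1}$, and put
$\varphi_\eps^+(\xi)=x(y)$. We claim that $\varphi^+_\eps\to\varphi^+$ in $C^1$ on
compact sets. Write
\[
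x(s)-x^+(s)=L(s)w(s),\qquad L(s)=\Lambda^+(s)/\Lambda^+(y).
\]
Then $w(\gamma_{j-1})=\xi$ and $\eps w'=O(Lw^2)$. On a fixed segment
$[y-\delta,y]$ we have $L(s)\le e^{-c(y-s)/\eps}$, where $0<c<\lambda^+$. To the
left of this segment $L$ is exponentially small, by \eqref{eq-ext}. Therefore,
for fixed $T$,
\[
I:=\frac1\eps\int_{\gamma_{j-1}}^{y-\eps T}L(s)\,ds\le\frac{e^{-cT}}c+o(1).
\]
For bounded $\xi$ and large $T$ it follows that $w=\xi+O(I)$ up to $s=y-\eps T$.
By the variational equation, on the same segment,
\[
\frac{\partial w}{\partial\xi}
=\exp\frac1\eps\int\big(f'_x(x,s,\eps)-f'_x(x^+,s,\eps)\big)\,ds=1+O(I).
\]
As $\eps\to0$, we have $L(y-\eps T)\to e^{-\lambda^+T}$, and the transition from
$y-\eps T$ to $y$ tends in $C^1$ to the time-$T$ map of the frozen equation. That
map sends $\varphi^+(0)+e^{-\lambda^+T}w$ to $\varphi^+(w+O(e^{-\lambda^+T}))$,
with the error estimated in $C^1$. Hence
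$\limsup_{\eps\to0}\|\varphi_\eps^+-\varphi^+\|_{C^1}=O(e^{-cT})$. Since $T$ is
arbitrary, the claim follows.

\begin{remark}\label{rem-canard}
In particular, a solution with bounded $\xi$ is exponentially close to $x^+$ at
any fixed level between $\alpha_j$ and $y_j$. So for small $\eps$ the solutions
with bounded $\xi_1$ meet $J^+$.
\end{remark}

Reversing time, we see that the map $\zeta\mapsto x(y)$ converges to $\varphi^-$
in the same sense. Therefore $P_j\to(\varphi^-)^{-1}\circ\varphi^+$ in $C^1$ on
compact subsets of $\bbR\setminus\{0\}$. The limit reverses signs and conjugates
the two linear equations. So it equals $\mp C_\pm|\xi|^{-\nu}$ for $\pm\xi>0$,
with some $C_\pm>0$.

It remains to compare $C_+$ and $C_-$. On the arc $\pm\xi>0$, the time of travel
between the $\delta$-neighborhoods of the two equilibria is
\[
\frac{\ln C_\pm}{\lambda^-}-\Big(\frac1{\lambda^+}+\frac1{\lambda^-}\Big)\ln\delta+o(1),
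\qquad\delta\to0.
\]
The difference of these two times tends to $\mathrm{p.v.}\oint dx/f$. Thus
$\ln(C_+/C_-)=2\sigma_j(y)$, as required.\qed

\section{Oscillation: proof of Lemma~\ref{lem-osc}}\label{sec-osc}

\subsection{The strategy}

We start from a piecewise affine circle map with two slopes, all of whose orbits
are periodic. We perturb it by two weak power singularities of opposite types,
placed at points $z$ and $z'$. The first variation of the return map is a sum
over a periodic partition of the circle. Our partition has many nested levels.
Each level contributes its own function to the sum, with a weight given by a
digit in the address of $z$ or $z'$. In this way two points encode arbitrarily
many independent coefficients.

Maps with two slopes were studied by M.~Herman \cite{He}. The sequence of signs
used below is a periodic version of the deterministic random walk of \cite{AK}.
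We need no results from these works.

\subsection{A periodic map with two slopes}

For a large integer $n$, define words in the letters $+1$ and $-1$ by
$\wa_0=(+1)$, $\wb_0=(-1)$, $\wc_0=\varnothing$, and
\[
\wa_{j+1}=\wa_j^{\,n+1}\wb_j^{\,n}\wc_j,\qquad
\wb_{j+1}=\wa_j^{\,n}\wb_j^{\,n+1}\wc_j,\qquad
\wc_{j+1}=\wa_j^{\,n}\wb_j^{\,n}\wc_j.
\]
The following facts hold by induction on $j$.
\begin{enumerate}
\item The letters of $\wa_j$, $\wb_j$, $\wc_j$ add up to $1$, $-1$, $0$
respectively.
\item The numbers of letters in $\wa_j$ and $\wc_j$ are coprime.
\item Changing a single $+1$ to $-1$ turns $\wa_j$ into $\wb_j$.
\item Changing a single $+1$ to $-1$ turns $\wc_j\wa_j$ into $\wb_j\wc_j$.
\end{enumerate}
For the last one, note that
\[
\wc_{j+1}\wa_{j+1}=\wa_j^n\wb_j^n(\wc_j\wa_j)\wc_{j+1},\qquad
\wb_{j+1}\wc_{j+1}=\wa_j^n\wb_j^n(\wb_j\wc_j)\wc_{j+1}.
\]

Fix $d$. Write $\wc_{d+1}=w_1\dots w_q$, and let $p$ be the number of letters in
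$\wa_d$. Then $\gcd(p,q)=1$. The \emph{height} $S(i)=w_1+\dots+w_i$ extends
$q$-periodically. The word $\wc_{d+1}$ and its cyclic shift by $p$ are
\[
\wa_d^{n-1}\,\wa_d\,\wb_d^{n-1}(\wb_d\wc_d)\qquad\text{and}\qquad
\wa_d^{n-1}\,\wb_d\,\wb_d^{n-1}(\wc_d\wa_d).
\]
They differ in exactly two places $i_1<i_2$, with $i_1>(n-1)p$, and the two
changes have opposite signs. Since $S(p)=1$, for $1\le i\le q$ we get
\[
S(i+p)-S(i)=\begin{cases}-1,& i_1\le i<i_2,\\ +1,&\text{otherwise.}\end{cases}
\]

Divide a circle of length $3$ into consecutive intervals $I_1,\dots,I_q$ whose
lengths $\ell_i$ are proportional to $2^{S(i)}$. Let $G$ map each $I_i$ affinely
onto $I_{i+p}$, preserving orientation. Then $G$ permutes the intervals
cyclically, and $G^q=\id$. It has slope $2$ on one arc and slope $1/2$ on the
other, so these arcs have lengths $1$ and $2$. Identify them with $[0,1]$ and
$[-2,0]$. Then $G=T\circ E$ on $[-2,1]$, where
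\begin{equation}\label{eq-G}
E(s)=\begin{cases}s/2,&s<0,\\ 2s,&s\ge0,\end{cases}\qquad
T(s)=\begin{cases}s+\tau,&s<1-\tau,\\ s+\tau-3,&s\ge1-\tau.\end{cases}
\end{equation}
Here $\tau$ is the total length of the first $p$ intervals in $[0,1]$. The next
$p$ intervals also lie in $[0,1]$ and have total length $2\tau$, so
$0<\tau\le1/3$.

Let $\psi_i:[0,1]\to I_i\subset[-2,1]$ be the increasing affine parametrizations.

\subsection{Sums over the partition}

For the rest of this section, implied constants may depend on $d$ but not on
$n$. The sign $\asymp$ means that the ratio is bounded above and below.

An occurrence of $\wa_j$, $\wb_j$ or $\wc_j$ in the recursive decomposition of our
word corresponds to an arc, which we call a \emph{block}. Blocks of the same type
are similar, together with their partitions. Along a run $\wa_j\wa_j\dots$ the
lengths of the blocks double at each step, and along a run $\wb_j\wb_j\dots$ they
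halve. Summing geometric progressions, we find by induction that a block of level
$j$ that starts at height $h$ has length $\asymp2^{h+jn}$, up to the common
normalizing factor. The only exception is the empty block $\wc_0$.

It follows that, for large $n$, the longest interval in an $\wa_j$- or
$\wb_j$-block occupies a fraction of the block that lies between
\begin{equation}\label{eq-mesh}
c_j\quad\text{and}\quad(2/3)^j,
\end{equation}
where $c_j>0$ does not depend on $n$. Indeed, the longest sub-block of level $j-1$
is comparable to the whole block. Each $\wa_{j-1}$- or $\wb_{j-1}$-sub-block has a
neighbor at least half as long. The $\wc_{j-1}$-sub-block occupies a fraction
$O(2^{-n})$.

Rescale an $\wa_j$-block and a $\wb_j$-block to $[0,1]$, and denote their
intervals by $[u,u+\ell]$. Put
\begin{equation}\label{eq-Qjn}
Q_{j,n}(x)=\sum_{\wa_j}\frac{\ell}{u+\ell x+1}+\sum_{\wb_j}\frac{\ell}{u+\ell x-2}.
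\end{equation}
For an endpoint $z$ of the partition, put
\[
W_z(x)=\sum_{i=1}^q\frac{\ell_i}{\psi_i(x)-z},\qquad x\in J:=[2/5,3/5].
\]

\begin{proposition}\label{prop-digits}
For any integers $t_0,\dots,t_{d-1}\in[1,n/2]$ there is an endpoint $z\in[0,1]$
such that $1-z\asymp1$ and, uniformly on $J$,
\[
W_z=\sum_{j=0}^{d-1}t_jQ_{j,n}+O(1).
\]
\end{proposition}

\begin{proof}
Let $X_d$ be the $(n-1)$-th $\wa_d$-block. It lies in $[0,1]$, and $|X_d|\asymp1$.
Inside $X_{j+1}$, let $X_j$ be the $\wa_j$-block that is followed by exactly $t_j$
other $\wa_j$-blocks. Let $X_j'$ be the $\wa_j$-block just before $X_j$. Then
\[
|X_j'|=|X_j|/2,\qquad |X_{j+1}|\asymp2^{t_j}|X_j|.
\]
Let $z$ be the left end of $X_0$. Its distance to the right end of $X_j$ is
$\asymp|X_j|$, because for $j\ge1$ all the $\wb_{j-1}$-blocks of $X_j$ lie to the
right of $z$. In particular, $1-z\asymp1$.

A collection of intervals of total length $O(r)$, lying at distance at least $r$
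from $z$, contributes $O(1)$ to $W_z$. We call such a collection
\emph{negligible}. The complement of $X_d'\cup X_d$ is negligible. The intervals
$X_0'$ and $X_0$ also contribute $O(1)$, since $x\in J$. What remains splits into
two arcs for each $j<d$.

\emph{The arc between the right ends of $X_j$ and $X_{j+1}$.} It begins with $t_j$
blocks of type $\wa_j$, of lengths $2^m|X_j|$, $m=1,\dots,t_j$. The distance from
$z$ to the $m$-th block, divided by the length of that block, is bounded below
and equals $1+O(2^{-m})$. So this block contributes the first sum in
\eqref{eq-Qjn}, with error $O(2^{-m})$. The rest of the arc is negligible, with
$r\asymp|X_{j+1}|$.

\emph{The arc between the left ends of $X_{j+1}'$ and $X_j'$.} It lies at distance
at least $|X_j|/2$ from $z$. From right to left, it consists of the earlier
$\wa_j$-blocks of $X_{j+1}$, followed by the $\wc_j$-block, the $\wb_j$-blocks and
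the $\wa_j$-blocks of $X_{j+1}'$. The last of these four groups is negligible, with
$r\asymp|X_{j+1}|$. The first two groups, together with the $\wb_j$-blocks shorter
than $|X_j|$, are negligible with $r\asymp|X_j|$. There remain $t_j+O(1)$ blocks of
type $\wb_j$, whose lengths double from right to left. Such a block of length $L$
is at distance $L+O(|X_j|)$ from $z$, and this distance is at least $L/2$. So it
contributes the second sum in \eqref{eq-Qjn}, with error $O(|X_j|/L)$.

In both cases the errors form geometric progressions. Both sums in \eqref{eq-Qjn}
are bounded by $1$ in absolute value on $J$. The proposition follows.
\end{proof}

\begin{proposition}\label{prop-span}
Along some sequence $n\to\infty$, each $Q_{j,n}$ converges uniformly on $J$ to a
function $Q_j$. The functions $Q_j$, $j\ge0$, span a space of infinite dimension.
\end{proposition}

\begin{proof}
Each term of \eqref{eq-Qjn} has the form $-v/(1-vx)$, where $v$ is real and
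$\ell/2\le|v|\le\ell$. We have $\sum|v|\le2$. By \eqref{eq-mesh}, the functions
$Q_{j,n}$ are holomorphic and locally uniformly bounded in the disk
$|x|<(3/2)^j$. Montel's theorem and a diagonal argument give limits $Q_j$ in these
disks.

The coefficient of $x^m$ in $Q_{j,n}$ is $-\sum v^{m+1}$. For odd $m$ there is no
cancellation, so its absolute value is at least $(c_j/2)^{m+1}$. The same bound
holds for $Q_j$. Thus the Taylor series of $Q_j$ has a finite radius of
convergence, which is at least $(3/2)^j$. So infinitely many distinct radii occur.
Series with distinct finite radii of convergence are linearly independent, and by
analyticity so are their restrictions to $J$.
\end{proof}

\subsection{The first variation}\label{ssec-var}

Put $H^z_\nu(s)=z+\sgn(s-z)|s-z|^\nu$ and
\[
H_\eta=H^{z'}_{1/(1+\eta)}\circ H^z_{1+\eta}.
\]
Away from $z$, $z'$ and $\infty$ we have $H_\eta=\id+\eta Z+O(\eta^2)$, where
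\[
Z(s)=(s-z)\ln|s-z|-(s-z')\ln|s-z'|.
\]

We shall use the following consequence of the chain rule. Suppose that a map
permutes finitely many segments cyclically and is a diffeomorphism near each of
them. Suppose that it carries their parametrizations $\chi_i$ by $J$ to one
another, so that the return map is the identity. Precompose the map with a smooth
perturbation $\id+\eta Z+O(\eta^2)$. Then the return map becomes
\begin{equation}\label{eq-var}
x\mapsto x+\eta\sum_i\frac{Z(\chi_i(x))}{\chi_i'(x)}+O(\eta^2),
\end{equation}
with the error estimated in $C^1$. For small $\eta>0$, each zero of the sum at
which its derivative is negative gives a hyperbolic attracting periodic orbit.
Distinct zeros give distinct orbits. For the map $G$ the sum is
\[
V_n(x)=\sum_{i=1}^q\frac{Z(\psi_i(x))}{\ell_i},\qquad V_n''=W_z-W_{z'}.
\]

\begin{proposition}\label{prop-var}
For each $N$ and each sufficiently large $d$, there is a function $V$ on $J$ with
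the following properties. It has signs $+,-,\dots,+,-$ at $2N$ successive points.
For a sequence $n\to\infty$ one can choose endpoints $z,z'\in[0,1]$, with
$1-z\asymp1-z'\asymp1$, and affine functions $L_n$ such that
\[
(V_n+L_n)/n\to V\quad\text{uniformly on }J.
\]
\end{proposition}

\begin{proof}
Consider the functions on $J$ whose second derivative lies in the span of
$Q_0,\dots,Q_{d-1}$. By Proposition~\ref{prop-span}, for large $d$ they form a
space of dimension at least $2N$. So there are $2N$ points at which their values
can be prescribed arbitrarily, and we can choose $V$ with the required signs.
After multiplying $V$ by a small positive number, we can write
\[
V''=\sum_{j<d}(u_j-u_j')Q_j,\qquad u_j,u_j'\in(0,1/2).
\]
Take $z$ and $z'$ from Proposition~\ref{prop-digits}, with $t_j=\lfloor u_jn\rfloor$
and $t_j=\lfloor u_j'n\rfloor$ respectively. Then $V_n''/n\to V''$ uniformly. It
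remains to integrate twice.
\end{proof}

\subsection{From the segment to the projective line}

It remains to express our construction in the form \eqref{eq-word}. All M\"obius
maps below preserve orientation.

\subsubsection{The unperturbed map}

Let $K$ be the arc of $\bbR\cup\{\infty\}$ that goes from $1$ through $\infty$ to
$-2$. The point $b=(1-\tau)/2$ is an endpoint of the partition. By
\eqref{eq-mesh}, if $d$ is large, there is also an endpoint $b'\in[5/8,7/8]$. Let
$m$ be the M\"obius map that sends $b,b',1$ to $1,\infty,-2$. Define a
homeomorphism $F_0$ of $\bbR\cup\{\infty\}$ by
\[
F_0=E+\tau\ \text{ on }[-2,b],\qquad F_0=m\ \text{ on }[b,1],\qquad
F_0=2m^{-1}+\tau-3\ \text{ on }K.
\]
By \eqref{eq-G}, its first return map to $[-2,1]$ is $G$, apart from endpoints. So
$F_0$ cyclically permutes the segments $\psi_i(J)$ together with the segments
$m(\psi_i(J))$, $I_i\subset[b,1]$. The return map is the identity.

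Put $E_{\nu,\sigma}(s)=(\sgn s)e^{\sigma\sgn s}|s|^\nu$. A \emph{shear} along an arc
is a homeomorphism that is M\"obius on the arc and is the identity elsewhere. Up to
M\"obius factors on both sides it equals $E_{1,\sigma}$, where $e^{2\sigma}$ is its
one-sided derivative at the initial point of the arc.

The map $F_0$ is M\"obius on each of the four arcs bounded by $-2,0,b,1$. Let $m_0$
be the M\"obius map that agrees with $F_0$ at $-2,0,b$. There is a shear $S_0$ along
the arc from $b$ through $\infty$ to $-2$ such that $m_0\circ S_0$ agrees with $F_0$
at $1$ as well. Then $(m_0\circ S_0)^{-1}\circ F_0$ is a product of shears along the
four arcs. So $F_0$ is a product of a M\"obius map and five shears.

The parameters $\sigma$ of these shears are continuous functions of $(\tau,b')$ on
the compact set $[0,1/3]\times[5/8,7/8]$. Hence they are bounded in absolute value
by a constant $\sigma_*\ge1$ that does not depend on $N$, $d$ or $n$.

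\subsubsection{The perturbation}

For $F_0\circ H_\eta$ the sum in \eqref{eq-var} equals $V_n+\widetilde V_n$, where
\[
\widetilde V_n(x)=\sum_{I_i\subset[b,1]}\frac{\widetilde Z(\psi_i(x))}{\ell_i},\qquad
\widetilde Z=\frac{Z\circ m}{m'}.
\]
Since $m$ is a M\"obius map, $\widetilde Z'''=(Z'''\circ m)(m')^2$. On $K$ we have
\[
Z'''(s)=(s-z')^{-2}-(s-z)^{-2}=O(|s|^{-3}).
\]
On $[b,1]$ we have $|m(s)|\asymp|s-b'|^{-1}$ and $m'(s)\asymp|s-b'|^{-2}$. Therefore
$\widetilde Z'''(s)=O(|s-b'|^{-1})$. As $b'$ is an endpoint,
$|\psi_i(x)-b'|\ge2\ell_i/5$ for $x\in J$. Thus
\[
\widetilde V_n'''(x)=\sum\ell_i^2\,\widetilde Z'''(\psi_i(x))=O\Big(\sum\ell_i\Big)=O(1).
\]
So $\widetilde V_n$ differs from a quadratic polynomial by $O(1)$. By
Proposition~\ref{prop-var}, we can now fix $n$ and a quadratic polynomial $\Pi$ such
that $V_n+\widetilde V_n+\Pi$ has signs $+,-,\dots,+,-$ at $2N$ successive points.

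The term $\Pi$ is supplied by three more shears. The polynomials
\[
x(1-x),\qquad x(4/5-x),\qquad (x-1/5)(1-x)
\]
form a basis of the quadratic polynomials. In the chart $\psi_1$, regard each of
them as a vector field on the segment between its roots, and extend it by zero.
The flows of these fields consist of shears supported in $I_1$. Let $S_\eta$ be the
composition of the three flows, for times equal to $\eta$ multiplied by the
coordinates of $\Pi$ in this basis. For
\[
F_\eta=F_0\circ S_\eta\circ H_\eta
\]
the sum in \eqref{eq-var} is $V_n+\widetilde V_n+\Pi$.

\subsubsection{The factorization}

The map $F_\eta$ consists of eight shears, two power maps and a M\"obius map. So
it is M\"obius conjugate to a product of ten factors of the form
$E_{\nu,\sigma}\circ(\text{M\"obius map})$. For small $\eta$ all of them have
$\nu\in[1/2,2]$ and $|\sigma|\le\sigma_*$.

Now $E_{\nu,\sigma}=R_{\nu,-\sigma}\circ R_{1,0}$, and $R_{1,0}(s)=-1/s$ is a
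M\"obius map. Every M\"obius map is a product of two that move $\infty$. Each of
these has the form $A\circ R_{1,0}\circ A'$, with $A$ and $A'$ increasing and affine.
So each of the ten factors uses three release maps. After one more affine
conjugation, $F_\eta$ takes the form \eqref{eq-word}. The factorization can be
chosen continuous in small $\eta$, and independent of $\Pi$ at $\eta=0$.

For $\eta=0$, only finitely many $x\in J$ have orbits along which some release map
is applied at $0$ or $\infty$. By Sard's theorem, we can add a small constant to
$\Pi$ so that the zeros of $V_n+\widetilde V_n+\Pi$ are simple and avoid these
points. The $2N$ signs are preserved, so the derivative is negative at $N$ or more
of the zeros. For small $\eta>0$, formula \eqref{eq-var} gives the required orbits.
Their common minimal period is the number of segments permuted by $F_0$.
Lemma~\ref{lem-osc} is proved.\qed

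\section{Saddle connections: proof of Theorem~\ref{thm-HA}}\label{sec-graph}

\subsection{The model map}

Here we work with $G$ itself. If $Z$ is replaced by an affine function
$\alpha s+\beta$, the sum in \eqref{eq-var} becomes
\[
\alpha qx+\alpha\sum\psi_i(0)/\ell_i+\beta\sum1/\ell_i,
\]
and every affine function of $x$ arises in this way. So Proposition~\ref{prop-var},
Sard's theorem and \eqref{eq-var} give the following. For each $N$ there are
$\tau,z,z'$ and affine maps $A_\eta(s)=s+\eta(\alpha s+\beta)$ such that
\begin{equation}\label{eq-model}
G_\eta=T\circ E\circ A_\eta\circ H^{z'}_{1/(1+\eta)}\circ H^z_{1+\eta}
\end{equation}
has $N$ hyperbolic periodic orbits for all small $\eta>0$. Along these orbits each
factor is smooth, and the argument of $T$ lies in $(-1,2)$.

\subsection{The family}

Draw the $y$-axis to the right and the $x$-axis upward. Take a vector field on the
torus with linear saddles $O_1,O_1',\dots,O_4,O_4'$, placed from left to right in
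this order. The saddle $O_4'$ lies on $x=\pi$ and the others lie on $x=0$. They are
joined by twelve disjoint connections, as follows.
\begin{enumerate}
\item A separatrix leaves $O_i'$ to the right and enters $O_{i+1}$ from the left,
where $O_5=O_1$.
\item The unstable separatrices of $O_i$ leave it upward and downward, and both
enter $O_i'$. For $i\le3$ the upper one arrives from above and the lower one from
below, and together they bound a disk.
\item For $i=4$ the upper separatrix runs in $0<x<\pi$ and arrives from below. The
lower one runs in $-\pi<x<0$ and arrives from above.
\end{enumerate}
Such a field is first defined near this graph and then extended to the torus so
that all its singular points are hyperbolic.

For any nearby field, there are coordinates $|u|,|v|\le1$ near each saddle in which
the phase curves are those of
\[
\dot u=u,\qquad \dot v=-v\big(\lambda+uv\,h(u,v)\big),
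\]
with $h$ small. To obtain them, straighten the separatrices, so that
$dv/du=-Q(u,v)\,v/u$ with $Q(0,0)=\lambda$. Write $Q=Q(u,0)Q(0,v)/\lambda+O(uv)$, and
linearize the fields $\lambda u\,\partial_u/Q(u,0)$ and $vQ(0,v)\,\partial_v/\lambda$.
All these steps depend continuously on the field.

A trajectory that enters the square at $|v|=1$, $|u|=r$ stays there for time
$\ln(1/r)$, and along it $uv=O(r^c)$ for some $c>0$. Integrating the equation and
its variational equation, we see that the trajectory exits at
$|v|=r^\lambda(1+o(1))$, with derivative $\lambda r^{\lambda-1}(1+o(1))$ in $r$. These
estimates are uniform in the field as $r\to0$.

On each side of the square use the coordinate $\xi=\pm u$ or $\pm v$ that is positive
to the left of the flow. Then a passage near a saddle has the form
$\xi\mapsto(\sgn\xi)|\xi|^\lambda(1+o(1))$. A passage along a connection has the form
$\xi\mapsto\kappa_0+\kappa_1\xi+O(\xi^2)$, with $\kappa_1>0$. We thus have
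$8+2\cdot12=32$ numbers $\lambda,\kappa_0,\kappa_1$, which depend continuously on the
field.

Choose the initial field so that $\lambda=1$, $\kappa_0=0$ and $\kappa_1=1$
everywhere, except that $\kappa_1=2$ and $\kappa_1=1/2$ on the upper and lower
connections from $O_3$ to $O_3'$. By varying the eigenvalues, and by modifying the
field in flow boxes on the connections, include it in a family parametrized by these
32 numbers. Let the base be a small cube centered at their initial values.

Take any family sufficiently close to this one. Its singular points are still
hyperbolic. The map from the base to the 32 numbers is $C^0$-close to the identity.
By the Poincar\'e--Miranda theorem, its image contains the concentric cube of half
the size.

\subsection{The cycles}

Given $N$, fix a small $\eta$ in \eqref{eq-model}, and let $\delta>0$ be small. Choose
a member of the family with $\lambda=1+\eta$ at $O_1$, with $\lambda=1/(1+\eta)$ at
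$O_2$, and with the following data on the connections:
\[
\begin{array}{l|c|c}
\text{connection}&\kappa_0&\kappa_1\\ \hline
O_1'\to O_2&\delta^{1+\eta}(z-z')&1\\
O_2'\to O_3&\delta A_\eta(z')&1+\eta\alpha\\
O_3'\to O_4&-\delta(1-\tau)&1\\
O_4\to O_4',\ \text{upper}&-\delta(1+\tau)&1\\
O_4\to O_4',\ \text{lower}&\delta(2-\tau)&1\\
O_4'\to O_1&\delta(\tau-1-z)&1
\end{array}
\]
The other numbers keep their initial values.

Start at the entrance to $O_1$ with $\xi=\delta(s-z)$, where $s$ is near one of the
$N$ periodic orbits of $G_\eta$. To leading order in $\delta$, the trajectory enters
$O_2$, $O_3$ and $O_4$ at the points
\[
\delta^{1+\eta}\big(H^z_{1+\eta}(s)-z'\big),\qquad
\delta A_\eta(H_\eta(s)),\qquad \delta(\tilde s-1+\tau),
\]
where $\tilde s=E(A_\eta(H_\eta(s)))\in(-1,2)$.

If $\tilde s>1-\tau$, the trajectory follows the upper connection and reaches $O_4'$
from below at $\delta(\tilde s-2)<0$. If $\tilde s<1-\tau$, it follows the lower
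connection and reaches $O_4'$ from above at $\delta(\tilde s+1)>0$. In both cases it
lies on the side of the stable separatrix that leads to $O_1$, and its coordinate is
$\delta(T(\tilde s)-\tau+1)$. So it returns to $O_1$ at $\delta(G_\eta(s)-z)$.

All these expansions may be differentiated once. Hence, as $\delta\to0$, the first
return map in the coordinate $s$ converges to $G_\eta$ in $C^1$ near the $N$
hyperbolic periodic orbits. For small $\delta$ the field therefore has $N$ hyperbolic
limit cycles. Since $N$ is arbitrary, Theorem~\ref{thm-HA} is proved.\qed

\end{document}
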